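\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\I}{\sqrt{-1}}
\newcommand{\Spin}{\mathrm{Spin}(7)}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Xb}{\overline{X}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cyl}{\mathrm{cyl}}
\newcommand{\Ahat}{\widehat{A}}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{A short proof of the gluing theorem for compact $\Spin$-manifolds}
\author{Claude}
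\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bfseries Abstract.}
Doi and Yotsutani showed that two orbifold admissible pairs with compatible antiholomorphic involutions and matching divisors can be glued and resolved into a compact simply-connected $8$-manifold with holonomy contained in $\Spin$. Their proof rests on the exponential asymptotics of Tian--Yau metrics and on Joyce's quantitative existence theorem. We give a short proof which uses neither. The torsion is removed by a contraction in one unweighted Sobolev space, and this requires no rate of convergence along the cylindrical ends. Ends without a rate can be obtained directly from Yau's theorem for compact orbifolds. We also show that the holonomy is always the whole of $\Spin$, so that no condition on the $\Ahat$-genus has to be checked.

\section{Introduction}

This paper gives a simpler proof of the main theorem of Doi and Yotsutani \cite[Theorem 3.24 in the 2015 preprint]{DY}. The theorem starts from two compact K\"ahler orbifolds $\Xb_1,\Xb_2$ of complex dimension four with singular points modelled on $\C^4/\Z_4$. Each carries an anticanonical divisor $D_i$ with trivial normal bundle and an antiholomorphic involution $\sigma_i$. When the divisors match, the quotients $(\Xb_i\setminus D_i)/\gen{\sigma_i}$ are joined along their ends, as in Kovalev's construction of $G_2$-manifolds \cite{Kovalev03}. The singular points are then resolved, as in Joyce's second construction of $\Spin$-manifolds \cite{Joyce99}. The conclusion is that the resulting manifold $M$ is simply-connected and has a metric with holonomy contained in $\Spin$, and equal to $\Spin$ if $\Ahat(M)=1$.

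The proof in \cite{DY} has three analytic ingredients. The first is an orbifold version of the existence of Ricci-flat K\"ahler metrics converging exponentially to a cylinder. For manifolds this goes back to Tian--Yau \cite{TY90}, Kovalev \cite{Kovalev03} and Hein \cite{Hein12}, and a complete proof is given by Haskins, Hein and Nordstr\"om \cite{HHN}; the orbifold version is also used in \cite{Kovalev13}. The second is Joyce's existence theorem \cite[Theorem 13.6.1]{Joyce00}. The third is a set of $L^2$ and $L^{10}$ estimates which verify the hypotheses of that theorem, after the size $\epsilon$ of the resolution has been tied to the length of the neck by $\epsilon=e^{-\gamma T}$.

Our proof assumes none of these. We keep the resolutions at unit size and enlarge the rest of the manifold, so that the geometry stays bounded. The linearized equation for a torsion-free structure is solved by a Hodge projection, which has norm at most one on $L^2$, however long the neck is. It is therefore uniformly bounded on the Banach algebra $L^2_7$, and the contraction principle applies as soon as the error tends to zero (Theorem \ref{thm:perturb}). The gluing parameters can then be chosen one after another, with no relation between them.

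In particular, exponential decay on the ends is not needed, and neither is linear analysis in weighted spaces. We close off the end of $\Xb\setminus D$ by a long cigar, solve the Monge--Amp\`ere equation on the \emph{compact} orbifold $\Xb$, and let the length of the cigar tend to infinity. The limiting potential has finite energy, which already forces convergence to the cylinder (Theorem \ref{thm:acyl}). The only deep existence theorem quoted in the whole argument is Yau's theorem in the compact case, with its usual a priori estimates.

Several ideas are borrowed. The use of anti-self-dual $4$-forms and their $L^2$ estimate is due to Joyce \cite{Joyce96,Joyce00}. Theorem \ref{thm:perturb} is a variant of his theorem which assumes more derivatives and so has a short proof. A contraction argument in weighted spaces, for more general singularities, appears in \cite{Majewski}. The local model at the singular points, its resolution, and the ideas for finding the fundamental group and the holonomy are from \cite{Joyce99}. The correction of a K\"ahler form by forms pulled back from a disc, and Moser iteration with a weighted Sobolev inequality, follow \cite{TY90,Hein12,HHN}. Theorem \ref{thm:acyl} asserts less about the asymptotics than \cite{HHN} does. Our contribution is to show that these two weaker statements suffice and to prove them directly.

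The paper has two further sections. Section \ref{sec:cayley} recalls Cayley forms and proves the perturbation theorem. Section \ref{sec:gluing} constructs the cylindrical and the asymptotically locally Euclidean (ALE) pieces and glues them. The main result, Theorem \ref{thm:main}, is stated and proved in Section \ref{sec:theorems}.

\section{Geometry of Cayley $4$-forms}\label{sec:cayley}

We first recall some standard facts from \cite[Sections 10.5, 10.6]{Joyce00}. An \emph{$\SU(4)$-structure} on a complex vector space of dimension four consists of a positive $(1,1)$-form $\omega$ and a $(4,0)$-form $\Omega$ with $\omega^4=\frac32\Omega\wedge\overline\Omega$. A $4$-form on a real vector space $V$ of dimension eight is a \emph{Cayley form} if it can be written as
\begin{equation}\label{eq:cayley}
\Phi=\tfrac12\omega^2+\Real\Omega
\end{equation}
for some complex structure and $\SU(4)$-structure on $V$. The Cayley forms make up a single $\mathrm{GL}(V)$-orbit $\mathcal A$, which is a submanifold of $\Lambda^4V^*$. The stabilizer of $\Phi$ is $\Spin$, so $\Phi$ determines a metric $g_\Phi$ and an orientation. The tangent space $T_\Phi\mathcal A$ contains the space $\Lambda^4_-$ of anti-self-dual forms \cite[Proposition 10.5.4]{Joyce00}. We also use the space $\Lambda^2_7=\{\alpha\in\Lambda^2V^*:*(\Phi\wedge\alpha)=3\alpha\}$. For $\Phi$ as in \eqref{eq:cayley}, it is the sum of $\R\omega$ and a space of forms of type $(2,0)+(0,2)$.

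A \emph{$\Spin$-structure} on an $8$-manifold is a smooth $4$-form which is Cayley at each point. It is \emph{torsion-free} if it is closed.

\begin{theorem}[Fern\'andez \cite{Fernandez}; Joyce {\cite[Theorem 10.6.1]{Joyce00}}]\label{thm:hol}
A torsion-free $\Spin$-structure $\Phi$ on $M$ is parallel, so the holonomy of $g_\Phi$ is contained in $\Spin$. If $M$ is compact and simply-connected, the holonomy equals $\Spin$ if and only if $\Ahat(M)=1$. Otherwise it is contained in the standard subgroup $\SU(4)$, and $\Lambda^2_7$ has a nonzero parallel section.
\end{theorem}

We parametrize $\mathcal A$ near $\Phi$ by a polynomial. For $\eta\in T_\Phi\mathcal A$, let $h(\eta)\in\mathfrak{gl}(V)$ be the unique element orthogonal to $\mathfrak{spin}(7)$ whose infinitesimal action takes $\Phi$ to $\eta$. Put
\begin{equation}\label{eq:E}
E_\Phi(\eta)=(1+h(\eta))^*\Phi=\Phi+\eta+Q(\eta).
\end{equation}
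The terms of the polynomial $Q$ have degrees $2$, $3$ and $4$. By the inverse function theorem, $E_\Phi$ is a diffeomorphism from a neighborhood of $0$ onto a neighborhood of $\Phi$ in $\mathcal A$. The construction is $\mathrm{GL}(V)$-equivariant, so the sizes of these neighborhoods in the metric $g_\Phi$ are universal.

\begin{lemma}\label{lem:cut}
Let $\Phi'$ and $\Phi''=\Phi'+d\tau$ be torsion-free $\Spin$-structures on a manifold $W$, and let $\chi:W\to[0,1]$ be smooth. Measure norms by $g_{\Phi'}$, and suppose that $\|\tau\|_{C^1}$ is less than a small universal constant. Then there are a $\Spin$-structure $\Phi$ and a closed form $\Psi$ which both equal $\Phi'$ on the interior of $\{\chi=0\}$ and $\Phi''$ on the interior of $\{\chi=1\}$. If $\|\tau\|_{C^{k+1}}\leqslant1$, then
\[
\|\Phi-\Phi'\|_{C^k}+\|\Psi-\Phi'\|_{C^k}\leqslant C\|\tau\|_{C^{k+1}},
\]
where $C$ depends only on $k$ and $\|\chi\|_{C^{k+1}}$.
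\end{lemma}

\begin{proof}
Write $\Phi''=E_{\Phi'}(\eta)$, and set $\Phi=E_{\Phi'}(\chi\eta)$ and $\Psi=\Phi'+d(\chi\tau)$. Since $\Phi'$ is parallel, the estimate follows from the chain rule.
\end{proof}

\begin{definition}
A family of Riemannian manifolds or orbifolds, equipped with some tensors, has \emph{bounded geometry} if its members have atlases of the following kind. The charts are defined on a fixed Euclidean ball, and the concentric balls of half the radius still cover. In these charts the metrics are uniformly equivalent to the Euclidean metric, and for each $k$ the coefficients of the metrics and of the tensors are uniformly bounded in $C^k$.
\end{definition}

No bound on the volume or the diameter is required. Manifolds in such a family are covered by small balls of a fixed radius with uniformly bounded overlap. Summing over these balls shows that the Sobolev embeddings and the interior elliptic estimates hold globally with uniform constants. Let $L^2_k$ be the Sobolev space of tensors with $k$ derivatives in $L^2$. In dimension eight, $L^2_7$ embeds in $C^{2,1/2}$ and is closed under products, again with uniform constants.

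\begin{theorem}\label{thm:perturb}
Let $(M_n,\Phi_n)$ be a sequence of compact $8$-manifolds with $\Spin$-structures which has bounded geometry. Suppose that there are smooth closed $4$-forms $\Psi_n$ with $\|\Psi_n-\Phi_n\|_{L^2_7}\to0$. Then for large $n$ there are torsion-free $\Spin$-structures $\Phi_n'$ on $M_n$ with $\|\Phi'_n-\Phi_n\|_{C^2}\to0$.
\end{theorem}

\begin{proof}
We drop the index $n$, write $\|\cdot\|$ for the $L^2_7$ norm, and put $\phi=\Psi-\Phi$. Constants do not depend on $n$.

Let $P$ be the $L^2$-orthogonal projection onto the coexact $4$-forms. By the Hodge decomposition, $dP\psi=d\psi$ and $d^*P\psi=0$. The elliptic estimate for $d+d^*$ gives
\[
\|P\psi\|\leqslant C\bigl(\|d\psi\|_{L^2_6}+\|P\psi\|_{L^2}\bigr)\leqslant C\bigl(\|d\psi\|_{L^2_6}+\|\psi\|_{L^2}\bigr).
\]
Since $*P\psi$ is closed, the operator $L=(1-*)P$ takes values in anti-self-dual forms and satisfies
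\[
dL\psi=d\psi,\qquad \|L\psi\|\leqslant C_0\|\psi\|.
\]
The product estimate in $L^2_7$ gives $\|Q(\eta)-Q(\eta')\|\leqslant C(\|\eta\|+\|\eta'\|)\|\eta-\eta'\|$ on the unit ball. So when $\|\phi\|$ is small, $\eta\mapsto L(\phi-Q(\eta))$ is a contraction of the ball $\|\eta\|\leqslant 2C_0\|\phi\|$ of anti-self-dual forms. Its fixed point satisfies
\begin{equation}\label{eq:fixed}
d\eta+dQ(\eta)=d\phi=-d\Phi .
\end{equation}
By \eqref{eq:E}, the Cayley form $\Phi'=E_\Phi(\eta)$ is closed, and $\|\Phi'-\Phi\|_{C^2}\leqslant C\|\phi\|$.

It remains to see that $\eta$ is smooth. On anti-self-dual forms $(1-*)d^*d$ is the Hodge Laplacian. Applying $(1-*)d^*$ to \eqref{eq:fixed} therefore gives a quasilinear second-order system, which is elliptic because $\eta$ is small in $C^0$. As $\eta\in C^{2,1/2}$, Schauder theory shows that $\eta$ is smooth.
\end{proof}

\section{The Gluing Procedure}\label{sec:gluing}

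\subsection{Orbifold admissible pairs and their cylindrical ends}\label{sec:pairs}

The following are the hypotheses of \cite{DY}.

\begin{definition}\label{def:pair}
Let $\Xb$ be a compact K\"ahler orbifold of complex dimension four. Assume that its singular points are isolated and modelled on $\C^4/\Z_4$, where the generator acts as multiplication by $\I$. We call $(\Xb,D)$ an \emph{orbifold admissible pair} if
\begin{enumerate}
\item[(a)] $D$ is a smooth irreducible anticanonical divisor with trivial normal bundle, disjoint from $\Sing\Xb$;
\item[(b)] $\Xb$ and $\Xb\setminus(D\cup\Sing\Xb)$ are simply-connected.
\end{enumerate}
An antiholomorphic involution $\sigma$ of $\Xb$ is \emph{compatible} with the pair if
\begin{enumerate}
\item[(c)] its fixed point set is $\Sing\Xb$;
\item[(d)] $D$ has a holomorphic defining function $w$ on a neighborhood, with $\sigma^*w=\overline w$.
\end{enumerate}
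\end{definition}

Put $X=\Xb\setminus D$. After multiplying $w$ by a positive constant, we may assume that it is a proper submersion from an invariant smooth neighborhood $U$ of $D$ onto the disc $\{|w|<2\}$. Lifting radial segments horizontally for an invariant metric gives a diffeomorphism $U\cong D\times\{|w|<2\}$ under which $\sigma(x,w)=(\sigma(x),\overline w)$. Write
\[
w=e^{-t-\I\theta},\qquad \gamma=\tfrac{\I}{2}\,dw\wedge d\overline w,\qquad dd^c=\I\,\partial\overline\partial .
\]

Let $\omega'$ be a K\"ahler form on $\Xb$ with $\sigma^*\omega'=-\omega'$, and let $\kappa$ be the Ricci-flat K\"ahler form in the class $[\omega'|_D]$. By uniqueness, $\sigma^*\kappa=-\kappa$. By adjunction, $D$ has a holomorphic volume form $\Omega_D$. Its norm with respect to $\kappa$ is constant, so we can scale it so that $\sigma^*\Omega_D=\overline{\Omega_D}$ and
\begin{equation}\label{eq:cyl}
\omega_\cyl=\kappa+|w|^{-2}\gamma=\kappa+dt\wedge d\theta,\qquad \Omega_\cyl=\frac{dw}{w}\wedge\Omega_D
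\end{equation}
is an $\SU(4)$-structure on the cylinder $D\times\C^*$. This determines $\Omega_D$ up to sign, and we fix either sign. The corresponding Cayley form $\Phi_\cyl$ is closed and $\sigma$-invariant.

On the end of $X$, the symbols $O(e^{-t})$ and $o(1)$ refer to a tensor together with all its derivatives in the cylindrical metric. We use two elementary facts. A smooth form on $U$ whose restriction to $D$ vanishes is $O(e^{-t})$. A closed form $\alpha=O(e^{-t})$ has the primitive $-\int_t^\infty\iota_{\partial_t}\alpha\,dt'$, which is also $O(e^{-t})$.

Let $\Omega$ be the holomorphic volume form on $X$ with a simple pole along $D$ and residue $\Omega_D$. It is unique, so $\sigma^*\Omega=\overline\Omega$. Near $D$ it is the product of $dw/w$ and a smooth form restricting to $\Omega_D$. Hence
\begin{equation}\label{eq:Omega}
\Omega-\Omega_\cyl=O(e^{-t}),
\end{equation}
and the complex structure of $X$ converges to that of the cylinder in the same sense.

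\subsection{Asymptotically cylindrical Ricci-flat K\"ahler orbifolds}

We quote Yau's theorem in the following form. See \cite[Theorem 1.1]{Faulk} for orbifolds.

\begin{theorem}[Yau \cite{Yau}]\label{thm:yau}
Let $(Z,\omega)$ be a compact connected K\"ahler orbifold of complex dimension $\ell$, and let $F$ be a smooth function with $\int e^F\omega^\ell=\int\omega^\ell$. There is a smooth function $u$, unique up to a constant, such that $\omega_u=\omega+dd^cu$ is positive and $\omega_u^\ell=e^F\omega^\ell$.

Suppose that $(Z,\omega,F)$ varies in a family which has bounded geometry in holomorphic charts, and that $\sup|u|$ is uniformly bounded. Then $\omega_u$ is uniformly equivalent to $\omega$, and $u$ is uniformly bounded in each $C^k$.
\end{theorem}

The second paragraph is the standard a priori estimate, and we recall why no global constants enter it. The Aubin--Yau inequality
\[
\Delta_{\omega_u}(\log\tr_\omega\omega_u-Au)\geqslant\tr_{\omega_u}\omega-C
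\]
holds with $A$ and $C$ depending only on pointwise bounds for the curvature of $\omega$ and the second derivatives of $F$ \cite[Chapter 3]{Sz}. The maximum principle then gives the equivalence of the metrics. The remaining bounds are the interior $C^{2,\alpha}$ estimate \cite[Theorem 1.1]{Wang} and the Schauder estimates, applied in each chart.

\begin{theorem}\label{thm:acyl}
There is a K\"ahler form $\omega$ on $X$ with $\omega^4=\frac32\Omega\wedge\overline\Omega$ and $\sigma^*\omega=-\omega$. It can be chosen so that the torsion-free $\Spin$-structure $\Phi=\frac12\omega^2+\Real\Omega$ on $X/\gen\sigma$ satisfies
\[
\Phi=\Phi_\cyl+d\Xi,\qquad \Xi=o(1)
\]
on the end of $X/\gen\sigma$.
\end{theorem}

\begin{proof}
All cut-off functions below are functions of $|w|$ with values in $[0,1]$, equal to $1$ near $D$ and supported in $\{|w|<1\}$.

\smallskip\noindent\emph{Step 1: capping off the end.}
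We may assume that $\omega'|_D=\kappa$. Indeed, choose an invariant function $\varphi$ on $U$ with $(\omega'+dd^c\varphi)|_D=\kappa$. If the cut-off $\chi_1$ has small support, then on each fiber of $w$ the form $\omega'+dd^c(\chi_1\varphi)$ is a convex combination of two positive forms. Adding a large multiple of $\chi_2\gamma$, where $\chi_2=1$ on the support of $\chi_1$, makes it K\"ahler and does not change its restriction to $D$.

Let $\rho^2$ be a smooth invariant function on $\Xb$, with $\rho=|w|$ on $\{|w|\leqslant1\}$ and $\rho\geqslant1$ elsewhere. Put $\mu=\frac32\Omega\wedge\overline\Omega$. Then $\rho^2\mu$ is a smooth volume form on $\Xb$, and by \eqref{eq:cyl} it equals $4\omega'^3\wedge\gamma$ at the points of $D$. For a cut-off $\chi$ and $s=e^{-m}$, with $m$ a large integer, define
\[
\rho_s=(\rho^2+s^2)^{1/2},\qquad \omega_s=\omega'+(\rho_s^{-2}+a_s)\chi\gamma,\qquad \mu_s=\rho_s^{-2}\rho^2\mu ,
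\]
where the constant $a_s$ is determined by $\int\omega_s^4=\int\mu_s$. Since $\gamma\wedge\gamma=0$, this condition reads
\[
4a_s\int\chi\,\omega'^3\wedge\gamma=\int\rho_s^{-2}\bigl(\rho^2\mu-4\chi\,\omega'^3\wedge\gamma\bigr)-\int\omega'^4 .
\]
The bracket is $O(\rho)$ and $\rho^{-1}$ is integrable, so the right-hand side converges as $s\to0$. Its limit tends to $+\infty$ as the support of $\chi$ shrinks to $D$, because $\rho^{-2}$ is not integrable. We fix $\chi$ so that the limit is positive. Then $a_s\to a_0>0$, and $\omega_s$ is a K\"ahler form on $\Xb$ for small $s$. From now on, constants do not depend on $s$.

Define $F_s$ by $\mu_s=e^{F_s}\omega_s^4$, that is,
\[
e^{F_s}=\frac{\rho^2\mu}{\rho_s^2\,\omega'^4+4(1+a_s\rho_s^2)\chi\,\omega'^3\wedge\gamma}.
\]
As $s\to0$, the denominator converges smoothly to a volume form on $\Xb$. It differs from the numerator by $O(\rho_s)$. So $F_s$ is bounded in $C^\infty(\Xb)$, and
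\begin{equation}\label{eq:F}
|e^{F_s}-1|\leqslant C\rho_s .
\end{equation}
The family $(\Xb,\omega_s,F_s)$ has bounded geometry in holomorphic charts. Away from $D$ we use a fixed atlas. Near $D$ we start from finitely many charts $(z,w)$, and around a point with $w=w_0$ we replace $w$ by $\zeta=(w-w_0)/\rho_s(w_0)$, with $|\zeta|<\frac12$. In this coordinate
\[
\rho_s^{-2}\gamma=\frac{\I}{2}\,\frac{d\zeta\wedge d\overline\zeta}{|\zeta+b|^2+c^2},\qquad |b|^2+c^2=1,
\]
which is uniformly positive in the $\zeta$-direction and has bounded derivatives.

\smallskip\noindent\emph{Step 2: a Sobolev inequality.}
Let $\nu$ be the measure $\rho_s\omega_s^4$, and let $\|\cdot\|_2$ be the unweighted $L^2$ norm of $\omega_s$. We claim that the mass of $\nu$ is bounded above and below, and that
\begin{equation}\label{eq:sob}
\|v-\overline v\|_{L^{8/3}(\nu)}\leqslant C\|dv\|_2
\end{equation}
for Lipschitz functions $v$ on $\Xb$, where $\overline v$ is the $\nu$-mean of $v$. Cover $\Xb$ by
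\[
B_0=\{\rho\geqslant e^{-2}\},\qquad B_j=\{e^{-j-2}\leqslant\rho\leqslant e^{-j}\}\quad(0<j<m),\qquad B_m=\{\rho\leqslant e^{-m}\}.
\]
Each $(B_j,\omega_s)$ is uniformly bi-Lipschitz to one of three fixed connected domains: $(B_0,\omega')$, the product of $D$ with an annulus, and the product of $D$ with a disc. On $B_j$ the weight $\rho_s$ is comparable to $e^{-j}$, which gives the bounds on the mass.

Let $v_j$ be the unweighted mean of $v$ on $B_j$. The Sobolev--Poincar\'e inequality on the three domains gives $\|v-v_j\|_{L^{8/3}(B_j)}\leqslant C\|dv\|_2$. The volume of $B_j\cap B_{j+1}$ is bounded below, so $|v_{j+1}-v_j|\leqslant C\|dv\|_2$. Therefore
\[
\int|v-v_0|^{8/3}\,d\nu\leqslant C\sum_{j\geqslant0}e^{-j}(1+j)^{8/3}\,\|dv\|_2^{8/3},
\]
and \eqref{eq:sob} follows.

\smallskip\noindent\emph{Step 3: uniform bounds.}
By Theorem \ref{thm:yau} there is a solution $u=u_s$ of $(\omega_s+dd^cu)^4=\mu_s$ with $\nu$-mean zero. By uniqueness it is $\sigma$-invariant. Multiply the identity
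\[
(1-e^{F_s})\,\omega_s^4=-dd^cu\wedge\sum_{j=0}^3\omega_s^j\wedge(\omega_s+dd^cu)^{3-j}
\]
by $u|u|^{p-2}$, where $p\geqslant2$, and integrate by parts. All four terms on the right become nonnegative. Keeping the one with $j=3$ and using \eqref{eq:F}, we obtain
\begin{equation}\label{eq:energy}
\bigl\|d|u|^{p/2}\bigr\|_2^2\leqslant Cp\int|u|^{p-1}\,d\nu .
\end{equation}
For $p=2$, this and \eqref{eq:sob} give $\|du\|_2^2\leqslant C\|du\|_2$. Hence $\|du\|_2$ and $\|u\|_{L^2(\nu)}$ are bounded.

Put $N_p=\max\{1,\|u\|_{L^p(\nu)}\}$. Applying \eqref{eq:sob} to $|u|^{p/2}$ and using \eqref{eq:energy} gives $N_{4p/3}\leqslant(Cp)^{1/p}N_p$. Iterating from $p=2$, we get $\sup|u|\leqslant C$. By Theorem \ref{thm:yau}, $\omega_s+dd^cu_s$ is uniformly equivalent to $\omega_s$, and all derivatives of $u_s$ are uniformly bounded.

\smallskip\noindent\emph{Step 4: the limit.}
As $s\to0$, a subsequence of the $u_s$ converges smoothly on compact subsets of $X$ to an invariant function $u$. Put $\omega_0=\omega'+(\rho^{-2}+a_0)\chi\gamma$. Then $\omega=\omega_0+dd^cu$ is K\"ahler, $\omega^4=\mu$ and $\sigma^*\omega=-\omega$. Since $\omega'|_D=\kappa$, we have $\omega_0-\omega_\cyl=O(e^{-t})$.

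All derivatives of $u$ are bounded on the end, and $\int_X|du|^2\omega_0^4<\infty$ by Fatou's lemma. So on the segments $\{T\leqslant t\leqslant T+1\}$ the form $du$ is bounded in every $C^k$ and tends to zero in $L^2$ as $T\to\infty$. By the Arzel\`a--Ascoli theorem, $du=o(1)$, and hence $d^cu=o(1)$. Together with \eqref{eq:Omega}, this gives $\omega=\omega_\cyl+d\xi$ and $\Omega=\Omega_\cyl+d\xi'$ with $\xi,\xi'=o(1)$. We take $\Xi$ to be the $\sigma$-invariant part of $\frac12\xi\wedge(\omega+\omega_\cyl)+\Real\xi'$.
\end{proof}

\subsection{The singular points and an ALE $\Spin$-manifold}\label{sec:ALE}

Let $I$, $J$ and $K=IJ$ be anticommuting orthogonal complex structures on $\R^8$, with K\"ahler forms $\omega_I,\omega_J,\omega_K$. The group $G=\{\pm1,\pm I,\pm J,\pm K\}$ acts freely on $\R^8\setminus\{0\}$. Each of $I,J,K$ preserves its own K\"ahler form and reverses the other two. Put
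\[
\Omega_I=\tfrac12(\omega_J+\I\,\omega_K)^2,\qquad \Omega_J=\tfrac12(\omega_I-\I\,\omega_K)^2 .
\]
Then $(\omega_I,\Omega_I)$ and $(\omega_J,\Omega_J)$ are $\SU(4)$-structures for $I$ and $J$ respectively. They define the same $G$-invariant Cayley form (compare \cite{BH}),
\begin{equation}\label{eq:Phi0}
\Phi_0=\tfrac12(\omega_I^2+\omega_J^2-\omega_K^2).
\end{equation}

\begin{lemma}[cf.\ {\cite[Section 5.1]{Joyce99}}]\label{lem:model}
Geodesic normal coordinates identify a neighborhood of each singular point of $X/\gen\sigma$ with a ball in $\R^8/G$, so that $\Phi=\Phi_0$ at the origin. The double cover $X$ corresponds to $\R^8/\gen I$.
\end{lemma}

\begin{proof}
Use normal coordinates in a uniformizing chart of $X$, and let $I$ be the complex structure at the origin. The local group is $\gen I$. The isometry $\sigma$ lifts to an orthogonal map $J$ which anticommutes with $I$ and satisfies $J^2\in\gen I$. As $J^2$ commutes with $J$, it is $\pm1$. If $J^2=1$, then $J$ fixes a real $4$-plane, contrary to Definition \ref{def:pair}(c). So $J^2=-1$.

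At the origin, $\omega=\omega_I$ and $\Omega=c\,\Omega_I$ with $|c|=1$. The relation $J^*\Omega=\overline\Omega$ forces $c=\pm1$. Replacing the lift $J$ by $IJ$ changes the sign of $\Omega_I$, so we can arrange that $c=1$.
\end{proof}

We resolve $\R^8/G$ using $J$ rather than $I$, following \cite[Section 4.2]{Joyce99}. Let $\mathcal Y$ be the blow-up at the origin of $\R^8/\gen J\cong\C^4/\Z_4$. It is the total space of $\mathcal O(-4)$ over $\C P^3$, and $\Omega_J$ extends to a holomorphic volume form on it. Let $r$ be the radius on $\R^8$, and let $\vartheta=\frac12\iota_{r\partial_r}\omega_J$, so that $d\vartheta=\omega_J$. Calabi's form \cite{Calabi}
\[
\omega_{\mathcal Y}=d\bigl((1+r^{-8})^{1/4}\vartheta\bigr)
\]
extends to a K\"ahler form on $\mathcal Y$ with $\omega_{\mathcal Y}^4=\frac32\Omega_J\wedge\overline{\Omega_J}$.

The map $I$ induces an antiholomorphic involution of $\mathcal Y$, which reverses $\omega_{\mathcal Y}$ and conjugates $\Omega_J$. This involution is free, because an antilinear map with square $-1$ preserves no complex line. So the quotient $\cX$ of $\mathcal Y$ is a smooth manifold with a torsion-free $\Spin$-structure $\Phi_\cX$. It is obtained from $\R^8/G$ by replacing the origin with a submanifold $\C P^3/\Z_2$ of codimension two. By \eqref{eq:Phi0}, for $r\geqslant1$ we have
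\begin{equation}\label{eq:ALE}
\Phi_\cX=\Phi_0+d\tau,\qquad |\nabla^k\tau|=O(r^{-7-k})\quad\text{for all }k,
\end{equation}
where $\tau=\frac12\bigl((1+r^{-8})^{1/4}-1\bigr)\vartheta\wedge(\omega_{\mathcal Y}+\omega_J)$ is $G$-invariant.

\subsection{Gluing the quotients of two admissible pairs}

\subsubsection{The gluing condition}\label{sec:condition}
For $i=1,2$, let $(\Xb_i,D_i)$ be an orbifold admissible pair with a compatible involution $\sigma_i$ and a K\"ahler form $\omega_i'$. Let $\kappa_i$ be the Ricci-flat K\"ahler form in $[\omega'_i|_{D_i}]$. The \emph{gluing condition} asks for a biholomorphism $f:D_1\to D_2$ with
\begin{equation}\label{eq:condition}
f\circ\sigma_1=\sigma_2\circ f,\qquad f^*\kappa_2=\kappa_1 .
\end{equation}
If we replace each $\omega_i'$ by $\frac12(\omega'_i-\sigma_i^*\omega'_i)$, then $f$ still matches the K\"ahler classes on the divisors, and hence their Ricci-flat representatives. So we may assume that $\sigma_i^*\omega_i'=-\omega_i'$.

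Choose the signs in Section \ref{sec:pairs} so that $f^*\Omega_{D_2}=-\Omega_{D_1}$. By \eqref{eq:cyl}, the map
\begin{equation}\label{eq:neck}
(x,\theta,t)\longmapsto(f(x),-\theta,2T-t)
\end{equation}
commutes with the involutions and pulls $\Phi_{2,\cyl}$ back to $\Phi_{1,\cyl}$. Remove $\{t\geqslant T+1\}$ from each $X_i/\gen{\sigma_i}$, and identify the regions $\{T-1<t<T+1\}$ by \eqref{eq:neck}. The result is a compact orbifold $M^\triangledown$. Let $M$ be the manifold obtained by resolving all its singular points with $\cX$, using the coordinates of Lemma \ref{lem:model}. Up to diffeomorphism, neither space depends on $T$.

\begin{proposition}\label{prop:pi1}
If $M^\triangledown$ has a singular point, then $M$ is simply-connected.
\end{proposition}

\begin{proof}
The smooth part $M^\circ$ of $M^\triangledown$ has a double cover, made by gluing the two manifolds $X_i\setminus\Sing\Xb_i$ along a connected set. This cover is simply-connected by Definition \ref{def:pair}(b) and van Kampen's theorem. So $\pi_1(M^\circ)=\Z_2$.

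Near a singular point, the path $e^{aJ}v$, $0\leqslant a\leqslant\pi/2$, with $v\neq0$, defines a loop in $M^\circ$. Its lift to $\R^8/\gen I$ is not closed, so it generates $\pi_1(M^\circ)$. Its lift to $\mathcal Y$ is a circle in a fiber of $\mathcal O(-4)$, so it is contractible in $M$. Finally, $\pi_1(M^\circ)\to\pi_1(M)$ is onto, since $M\setminus M^\circ$ is a submanifold of codimension two.
\end{proof}

\subsubsection{$\Spin$-structures with small torsion}

\begin{proposition}\label{prop:approx}
There are $\Spin$-structures $\Phi_n$ and closed forms $\Psi_n$ on manifolds $M_n\cong M$ which satisfy the hypotheses of Theorem \ref{thm:perturb}. Around each resolved point, $(M_n,\Phi_n)$ contains a copy of the region $\{r<n\}$ of $(\cX,\Phi_\cX)$.
\end{proposition}

\begin{proof}
Write $\Phi_{X_i}$ for the structure on $X_i/\gen{\sigma_i}$ given by Theorem \ref{thm:acyl}. Fix a large integer $n$. We apply Lemma \ref{lem:cut} on three kinds of collars, using translates and reflections of one fixed cut-off function, constant near both ends of the collar. By the \emph{errors} on a collar we mean the forms $\Phi-\Phi'$ and $\Psi-\Phi'$ of that lemma.

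(1) On $\cX$, pass from $\Phi''=\Phi_\cX$ to $\Phi'=\Phi_0$ across $\{n\leqslant r\leqslant n+1\}$. By \eqref{eq:ALE} the errors are $O(n^{-7})$ in each $C^k$. The collar has volume $O(n^7)$, so they are $O(n^{-7/2})$ in $L^2_7$.

(2) Replace $\Phi_{X_i}$ by $\lambda^4\Phi_{X_i}$, and multiply the normal coordinates at each singular point by $\lambda$. As $\lambda\to\infty$, the form $\lambda^4\Phi_{X_i}$ converges smoothly to $\Phi_0$ on the fixed ball $\{r\leqslant n+4\}$. The radial homotopy formula gives a $G$-invariant primitive of the difference, which tends to zero smoothly. Pass from $\Phi'=\Phi_0$ to $\Phi''=\lambda^4\Phi_{X_i}$ across $\{n+2\leqslant r\leqslant n+3\}$. Choose $\lambda\geqslant1$ so large that these balls are disjoint from each other and from the ends, and that the errors are less than $1/n$ in both $C^n$ and $L^2_7$.

(3) With $\lambda$ now fixed, pass from $\Phi''=\lambda^4\Phi_{X_i}$ to $\Phi'=\lambda^4\Phi_{i,\cyl}$ across $\{T-2\leqslant t\leqslant T-1\}$. The volume of this collar does not depend on $T$, and $\Xi=o(1)$. So we can choose $T$ so large that the errors are less than $1/n$ in both $C^n$ and $L^2_7$.

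The modified forms equal $\Phi_0$ on $\{n+1<r<n+2\}$ and $\lambda^4\Phi_{i,\cyl}$ on $\{T-1<t<T+1\}$. They therefore fit together to give a $\Spin$-structure $\Phi_n$ and a closed form $\Psi_n$ on a manifold $M_n\cong M$. The difference $\Psi_n-\Phi_n$ is supported on the collars, whose number does not depend on $n$. Hence $\|\Psi_n-\Phi_n\|_{L^2_7}\to0$.

The manifold $\cX$ and the part $\{r\geqslant1\}$ of the flat cone have bounded geometry. So do the orbifolds $(X_i/\gen{\sigma_i},\lambda^4\Phi_{X_i})$ outside the unit balls around their singular points, uniformly for $\lambda\geqslant1$. Every point of $M_n$ has a neighborhood of uniform size on which $\Phi_n$ differs from one of these models by a form tending to zero in each $C^k$. Thus the sequence $(M_n,\Phi_n)$ has bounded geometry.
\end{proof}

\subsection{Gluing theorems}\label{sec:theorems}

\begin{theorem}\label{thm:main}
For $i=1,2$, let $(\Xb_i,D_i)$ be an orbifold admissible pair with a compatible antiholomorphic involution $\sigma_i$ and a K\"ahler form $\omega_i'$. Assume that $k=\#\Sing\Xb_1+\#\Sing\Xb_2$ is positive and that the gluing condition \eqref{eq:condition} holds. Then $X_1/\gen{\sigma_1}$ and $X_2/\gen{\sigma_2}$ glue along their ends to a compact $8$-orbifold $M^\triangledown$ with $k$ singular points. These points can be resolved to give a compact simply-connected manifold $M$ which carries a metric with holonomy contained in $\Spin$. Moreover, the holonomy of this metric equals $\Spin$, and $\Ahat(M)=1$.
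\end{theorem}

Taking two copies of one pair, with $f$ the identity, gives the doubling construction.

\begin{corollary}
Let $(\Xb,D)$ be an orbifold admissible pair with a compatible involution $\sigma$ and at least one singular point. Then two copies of $X/\gen\sigma$ glue to an orbifold which has a compact simply-connected resolution with holonomy $\Spin$.
\end{corollary}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The spaces $M^\triangledown$ and $M$ were constructed in Section \ref{sec:condition}, and $M$ is simply-connected by Proposition \ref{prop:pi1}. By Proposition \ref{prop:approx} and Theorem \ref{thm:perturb}, $M$ carries torsion-free $\Spin$-structures $\Phi'_n$ for large $n$. By Theorem \ref{thm:hol}, their holonomy is contained in $\Spin$, with equality if and only if $\Ahat(M)=1$. This proves the theorem of \cite{DY}.

It remains to exclude $\Ahat(M)\neq1$. In that case each $\Phi'_n$ has a parallel section of $\Lambda^2_7$ of unit length. By the Arzel\`a--Ascoli theorem, the existence of such a section passes to $C^2$ limits on compact sets. Since $\Phi'_n\to\Phi_\cX$ on compact subsets of $\cX$, there is such a section on $\cX$. By \eqref{eq:ALE}, the rescalings of $\cX$ converge to the flat cone $(\R^8\setminus\{0\})/G$, so there is one on the cone too. It lifts to a nonzero constant $G$-invariant form in $\Lambda^2_7$. But $\Lambda^2_7$ is the sum of $\R\omega_I$ and a space of forms of type $(2,0)+(0,2)$ for $I$. The map $I$ acts by $-1$ on the second summand, so an invariant form is a multiple of $\omega_I$. As $J^*\omega_I=-\omega_I$, it must vanish, which is a contradiction.
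\end{proof}

\begin{remark}
The assumption $k\geqslant1$ is implicit in \cite{DY}, and it is necessary: for $k=0$ the glued space is smooth and has fundamental group $\Z_2$. Interchanging $I$ and $J$ in the construction of $\cX$ gives Joyce's other resolution of $\R^8/G$. The proof is unchanged if that resolution is used at some of the singular points, as long as $\cX$ is used at one of them. So it covers all the simply-connected resolutions considered in \cite{DY}.
\end{remark}

\end{document}
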